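\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Norm}[1]{\left\| #1 \right\|}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trho}{{\tilde\rho}}

\title{Invariant measures for the drift-free stochastic heat equation:\\ a short proof by second moments}
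\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Chen and Eisenberg proved that, for weak noise and a large class of measure-valued initial data,
  the laws of the solution to $\partial_t u-\frac12\Delta u=b(x,u)\dot W$ are tight in a weighted
  space $L^2_\rho(\R^d)$ and give rise to an invariant measure. We give a short, self-contained
  proof based on one second-moment estimate. This estimate makes the mild equation a contraction on
  the whole time axis. It also shows that $u(t)$ is close, uniformly in $t$, to the image of
  $u(t-\eps)$ under a compact operator. The proof needs no factorization formula, no moment formulas
  and no moments of order above two. It removes one hypothesis of the theorem and relaxes the
  smallness condition by a factor of $32$.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

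We consider the \textit{stochastic heat equation}
\begin{equation}\label{E:SHE}
  \frac{\partial u}{\partial t}(t,x)-\frac12\Delta u(t,x)=b(x,u(t,x))\,\dot W(t,x),
  \quad t>0,\ x\in\R^d, \qquad u(0,\cdot)=\mu .
\end{equation}
Here $\dot W$ is a centered Gaussian noise with filtration $\{\mathcal F_t\}_{t\ge0}$ and covariance
\[
  \E[W(\psi)W(\phi)]=\int_0^\infty\ud s\int_{\R^d}\Gamma(\ud w)\,
  \big(\psi(s,\cdot)*\widetilde\phi(s,\cdot)\big)(w),\qquad \widetilde\phi(s,y)\coloneqq\phi(s,-y).
\]
The \textit{correlation measure} $\Gamma$ is nonnegative, nonnegative definite and tempered. Its
Fourier transform $\widehat f$ is the \textit{spectral measure}. The coefficient $b$ is a Borel
function with
\begin{equation}\label{E:Lip}
  |b(x,u)-b(x,v)|\le L_b|u-v|,\qquad |b(x,0)|\le L_0 ,
\end{equation}
where $L_b>0$ and $L_0\ge0$. The initial condition is a deterministic signed Borel measure with
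\begin{equation}\label{E:Rough}
  \int_{\R^d}e^{-a|x|^2}\,|\mu|(\ud x)<\infty\quad\text{for every $a>0$}.
\end{equation}
Write $G(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$ and $P_t\mu=G(t,\cdot)*\mu$. A solution is a
predictable random field that satisfies the \textit{mild equation}
\begin{equation}\label{E:Mild}
  u(t,x)=P_t\mu(x)+\int_0^t\!\!\int_{\R^d}G(t-s,x-y)\,b(y,u(s,y))\,W(\ud s,\ud y),
\end{equation}
with the stochastic integral of Walsh and Dalang~\cite{Wal,Dal}. We regard $u(t)=u(t,\cdot\,;\mu)$
as a random element of one of the following spaces.

\begin{definition}[\cite{TZ}]
  A bounded, continuous, integrable function $\rho:\R^d\to(0,\infty)$ is an \textit{admissible
  weight} if for each $T>0$ there is a constant $C_\rho(T)$ with
  \begin{equation}\label{E:Adm}
    P_t\rho\le C_\rho(T)\,\rho\qquad\text{for $0<t\le T$}.
  \end{equation}
  The Hilbert space $L^2_\rho=L^2(\R^d,\rho(x)\ud x)$ has norm
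  $\Norm{\varphi}_\rho=\left(\int\varphi^2\rho\,\ud x\right)^{1/2}$.
\end{definition}

Tessitore and Zabczyk~\cite{TZ} constructed invariant measures for~\eqref{E:SHE} in $L^2_\rho$ when
$d\ge3$ and the noise is weak. Chen and Eisenberg~\cite{CE} extended the construction to initial
measures such as $\delta_0$, under explicit conditions on $\widehat f$. Both papers obtain tightness
from the factorization method of Da Prato, Kwapie\'n and Zabczyk~\cite{DKZ}. This requires moments
of order $q>2$, which~\cite{CE} derives from the bounds in~\cite{CH,CK}.

A second line of work proves that the laws converge. Gu and Li~\cite{GL} did so for constant initial
data and small perturbations of it, by starting the equation in the distant past. Chen, Ouyang,
Tindel and Xia~\cite{COTX} adapted the method to more general noises and data. For initial data with
bounded second moments, Joseph, Khoshnevisan, Kim and Mueller~\cite{JKKM} classified the annealed
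ergodic invariant measures, and H.~Chen~\cite{HC} related invariant measures to bounded harmonic
functions on general spaces. The last two papers also work with second moments. The data allowed
in~\cite{CE} are of a different kind: the laws need not converge, and $P_t\mu$ may be unbounded for
every $t$; see Example~\ref{Ex:Data}. For the equation with a dissipative drift, see~\cite{AT} and
its references.

Our purpose is to prove the full theorem of~\cite{CE} by an elementary argument. We write
\begin{equation}\label{E:Idea}
  u(t)=P_\eps u(t-\eps)+R_\eps(t).
\end{equation}
The first term is tight, because $P_\eps$ is compact between two weighted spaces. The second is
small in mean square, uniformly in $t$. A family that is uniformly approximated by tight families is
itself tight, so no regularity of $R_\eps(t)$ is needed. The estimate that controls $R_\eps(t)$ also
yields the moment bound and the Feller property.

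\subsection{Main results}

Our only assumption on the noise is
\begin{equation}\label{E:Weak}
  4L_b^2\,\Upsilon(0)<1,\qquad\text{where}\quad
  \Upsilon(0)\coloneqq(2\pi)^{-d}\int_{\R^d}\frac{\widehat f(\ud\xi)}{|\xi|^2}.
\end{equation}
Set $\kappa\coloneqq2L_b\sqrt{\Upsilon(0)}<1$ and $\mu^*(\ud x)\coloneqq\ud x+|\mu|(\ud x)$.

\begin{theorem}\label{T:Mom}
  Assume~\eqref{E:Lip}, \eqref{E:Rough} and~\eqref{E:Weak}. Then~\eqref{E:Mild} has a solution with
  \begin{equation}\label{E:Mom}
    \Norm{u(t,x)}_2\le C_*\,P_t\mu^*(x)\quad\text{for all $t>0$, $x\in\R^d$},\qquad
    C_*\coloneqq\frac{1+2L_0\sqrt{\Upsilon(0)}}{1-\kappa}.
  \end{equation}
  Up to modification, it is the only solution for which $\Norm{u(t,x)}_2/P_t\mu^*(x)$ is bounded on
  $(0,T]\times\R^d$ for every $T$.
\end{theorem}

The solution used in~\cite{CE} belongs to this uniqueness class (see Theorem~2.2 there), so it is the
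same random field. For $\varphi\in L^2_\rho$, put $Q_sF(\varphi)\coloneqq\E F(u(s,\cdot\,;\varphi))$.
Lemma~\ref{L:Markov} shows that this defines a Feller semigroup. A probability measure $\eta$ on
$L^2_\rho$ is \textit{invariant} if $\int Q_sF\,\ud\eta=\int F\,\ud\eta$ for all $s>0$ and all bounded
Borel $F$.

\begin{theorem}\label{T:Main}
  Assume~\eqref{E:Lip} and~\eqref{E:Rough}, and let $\rho$ be an admissible weight. Suppose that
  \begin{enumerate}[(i)]
    \item $\int_{\R^d}\rho(x)/\trho(x)\,\ud x<\infty$ for some admissible weight $\trho$;
    \item $\limsup_{t\to\infty}\Norm{P_t|\mu|}_{\trho}<\infty$;
    \item condition~\eqref{E:Weak} holds.
  \end{enumerate}
  Then for every $\tau>0$:
  \begin{enumerate}[(a)]
    \item the laws $\{\mathscr L(u(t,\cdot\,;\mu))\}_{t\ge\tau}$ are tight in $L^2_\rho$;
    \item the averages $\eta_T\coloneqq T^{-1}\int_\tau^{\tau+T}\mathscr L(u(t,\cdot\,;\mu))\,\ud t$
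      have weak limit points as $T\to\infty$, and each limit point is an invariant measure.
  \end{enumerate}
\end{theorem}

This contains the main theorem of Chen and Eisenberg~\cite[Theorem~1.4]{CE}. Their hypotheses are
(i), (ii), the stronger inequality $128L_b^2\Upsilon(0)<1$, and the additional condition
\begin{equation}\label{E:Extra}
  \Upsilon_\alpha(0)\coloneqq(2\pi)^{-d}\int_{\R^d}\frac{\widehat f(\ud\xi)}{|\xi|^{2(1-\alpha)}}<\infty
  \quad\text{for some $\alpha\in\big(128L_b^2\Upsilon(0),1\big)$}.
\end{equation}
Integrating the square of~\eqref{E:Mom} against $\rho$ also gives the moment bound
in~\cite[Theorem~1.2]{CE}.

\subsection{Outline and notation}

Section~\ref{S:Mom} proves the basic estimate and Theorem~\ref{T:Mom}. Section~\ref{S:Split} bounds
the remainder in~\eqref{E:Idea}, and Section~\ref{S:Main} proves Theorem~\ref{T:Main}.
Section~\ref{S:Disc} compares the proof with earlier ones, credits its ingredients, and gives two
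examples.

We write $\Norm{\cdot}_2$ for the norm of $L^2(\Omega)$, and we identify a function $\varphi$ with the
measure $\varphi(x)\ud x$. The Fourier transform is $\widehat\phi(\xi)=\int e^{-ix\cdot\xi}\phi(x)\,\ud x$.
Stochastic integrals that depend on $(t,x)$ are taken in their predictable versions. We use two
standard facts about them.

First, if $\Phi$ is predictable and $\Norm{\Phi(s,y)}_2\le\phi_s(y)$, then the isometry and the
Cauchy--Schwarz inequality give
\begin{equation}\label{E:Iso}
  \Norm{\iint\Phi\,\ud W}_2^2\le\int\ud s\int_{\R^d}\Gamma(\ud w)\,(\phi_s*\widetilde\phi_s)(w),
\end{equation}
and the integral exists when the right side is finite. The second fact is the stochastic Fubini
theorem. If $\{\Phi_z\}$ is a jointly measurable family of predictable integrands, $m$ is a finite
measure, and $\int\Norm{\iint\Phi_z\,\ud W}_2m(\ud z)<\infty$, then integration in $m$ and in $W$
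commute; see~\cite[Theorem~4.33]{DZ} and~\cite{DQ}. Both facts, and hence all of
Section~\ref{S:Mom}, remain valid if $\mathcal F_0$ is enlarged by a $\sigma$-field independent of
the noise.

\section{Moment estimates -- Proof of Theorem~\ref{T:Mom}}\label{S:Mom}

For $r,\eps>0$ define
\[
  k(r)\coloneqq(2\pi)^{-d}\int_{\R^d}e^{-r|\xi|^2}\widehat f(\ud\xi),\qquad
  \theta(\eps)\coloneqq2\Big(\int_0^{\eps/2}k(r)\,\ud r\Big)^{1/2}.
\]
The function $k$ is nonincreasing, and $\int_0^\infty k(r)\,\ud r=\Upsilon(0)<\infty$. Hence
\begin{equation}\label{E:Theta}
  \theta(\eps)\le2\sqrt{\Upsilon(0)}\qquad\text{and}\qquad\lim_{\eps\downarrow0}\theta(\eps)=0 .
\end{equation}

\begin{lemma}\label{L:Key}
  Let $\nu\ge0$ satisfy~\eqref{E:Rough}, and let $X$ be predictable with
  $\Norm{X(s,y)}_2\le P_s\nu(y)$ for all $s>0$, $y\in\R^d$. Then for $0<\eps\le t$ and $x\in\R^d$,
  \[
    \Norm{\int_{t-\eps}^t\!\int_{\R^d}G(t-s,x-y)X(s,y)\,W(\ud s,\ud y)}_2\le\theta(\eps)\,P_t\nu(x).
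  \]
\end{lemma}

\begin{proof}
  Fix $s\in(0,t)$, and put $r=s(t-s)/t$ and $m_z=(sx+(t-s)z)/t$. Completing the square gives the
  Brownian bridge identity $G(t-s,x-y)G(s,y-z)=G(t,x-z)G(r,y-m_z)$. Therefore
  \[
    \phi_s(y)\coloneqq G(t-s,x-y)P_s\nu(y)=\int G(r,y-m_z)\,\sigma(\ud z),
    \qquad\sigma(\ud z)\coloneqq G(t,x-z)\nu(\ud z),
  \]
  and $\sigma$ has total mass $P_t\nu(x)$. By Fourier inversion, for every $a\in\R^d$,
  \[
    \int G(2r,w-a)\,\Gamma(\ud w)=(2\pi)^{-d}\int e^{ia\cdot\xi}e^{-r|\xi|^2}\widehat f(\ud\xi)\le k(r).
  \]
  Tonelli's theorem now gives
  \[
    \int\Gamma(\ud w)\,(\phi_s*\widetilde\phi_s)(w)
    =\iint\sigma(\ud z)\sigma(\ud z')\int G(2r,w-m_z+m_{z'})\,\Gamma(\ud w)
    \le k(r)\,\big(P_t\nu(x)\big)^2 .
  \]
  Since $r\ge\frac12\min(s,t-s)$ and $k$ is nonincreasing,
  \[
    \int_{t-\eps}^tk\Big(\frac{s(t-s)}t\Big)\ud s
    \le\int_{t-\eps}^t\Big[k\Big(\frac s2\Big)+k\Big(\frac{t-s}2\Big)\Big]\ud s
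    \le2\int_0^\eps k\Big(\frac s2\Big)\ud s=\theta(\eps)^2 .
  \]
  The lemma follows from~\eqref{E:Iso}.
\end{proof}

For $\nu\ge0$ satisfying~\eqref{E:Rough}, let $N_\nu(X)$ be the least $c\in[0,\infty]$ such that
$\Norm{X(t,x)}_2\le c\,P_t\nu(x)$ for all $t>0$ and $x\in\R^d$. Let $\I(X)$ denote the stochastic
integral in~\eqref{E:Mild} with $X$ in place of $u$. Lemma~\ref{L:Key} with $\eps=t$, together
with~\eqref{E:Lip} and~\eqref{E:Theta}, gives
\begin{equation}\label{E:Contr}
  N_\nu\big(\I(X)-\I(Y)\big)\le\kappa\,N_\nu(X-Y).
\end{equation}

\begin{proposition}\label{P:Fix}
  Assume~\eqref{E:Weak}. Let $\nu$ satisfy~\eqref{E:Rough} and dominate Lebesgue measure, and let $J$
  be predictable with $N_\nu(J)<\infty$. Then $u=J+\I(u)$ has a unique solution with
  $N_\nu(u)<\infty$. This solution does not depend on the choice of $\nu$, and
  \begin{equation}\label{E:Bound}
    (1-\kappa)N_\nu(u)\le N_\nu(J)+2L_0\sqrt{\Upsilon(0)} .
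  \end{equation}
  If $u'$ corresponds to another such field $J'$, then for every $\lambda\ge0$
  satisfying~\eqref{E:Rough},
  \begin{equation}\label{E:Stab}
    (1-\kappa)N_\lambda(u-u')\le N_\lambda(J-J').
  \end{equation}
\end{proposition}

\begin{proof}
  Since $P_t\nu\ge1$, Lemma~\ref{L:Key} gives $N_\nu(\I(0))\le2L_0\sqrt{\Upsilon(0)}$.
  By~\eqref{E:Contr}, the map $X\mapsto J+\I(X)$ is therefore a $\kappa$-contraction of the Banach
  space of predictable fields with $N_\nu(X)<\infty$, taken up to modification. This gives existence,
  uniqueness and~\eqref{E:Bound}.

  At each point $(t,x)$, the solution is the $L^2(\Omega)$-limit of the iterates $u_0=0$,
  $u_{n+1}=J+\I(u_n)$, which do not involve $\nu$. By~\eqref{E:Contr},
  \[
    N_\lambda(u_{n+1}-u'_{n+1})\le N_\lambda(J-J')+\kappa N_\lambda(u_n-u'_n).
  \]
  So~\eqref{E:Stab} holds for all the iterates by induction, and hence for their limits.
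\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Mom}]
  Apply Proposition~\ref{P:Fix} with $J(t,x)=P_t\mu(x)$ and $\nu=\mu^*$, for which $N_\nu(J)\le1$.
  Inequality~\eqref{E:Contr} also holds with time restricted to $(0,T]$, which gives the stated
  uniqueness.
\end{proof}

\section{A splitting lemma}\label{S:Split}

\begin{lemma}\label{L:Split}
  In the setting of Theorem~\ref{T:Mom}, let $0<\eps<t$ and
  $R_\eps(t)\coloneqq u(t)-P_\eps u(t-\eps)$. Then for each $x\in\R^d$, almost surely,
  \begin{equation}\label{E:Split}
    R_\eps(t,x)=\int_{t-\eps}^t\!\int_{\R^d}G(t-s,x-y)\,b(y,u(s,y))\,W(\ud s,\ud y),
  \end{equation}
  and
  \begin{equation}\label{E:Rem}
    \Norm{R_\eps(t,x)}_2\le(L_0+L_bC_*)\,\theta(\eps)\,P_t\mu^*(x).
  \end{equation}
\end{lemma}

\begin{proof}
  Write~\eqref{E:Mild} at the point $(t-\eps,z)$ and integrate against $G(\eps,x-z)\,\ud z$.
  By~\eqref{E:Mom}, the stochastic integral at that point has norm at most
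  $(C_*+1)P_{t-\eps}\mu^*(z)$. This bound integrates to $(C_*+1)P_t\mu^*(x)<\infty$, so the
  stochastic Fubini theorem applies. By the semigroup property,
  \[
    P_\eps u(t-\eps)(x)=P_t\mu(x)+\int_0^{t-\eps}\!\!\int_{\R^d}G(t-s,x-y)\,b(y,u(s,y))\,W(\ud s,\ud y).
  \]
  Subtracting this from~\eqref{E:Mild} gives~\eqref{E:Split}. Since
  $\Norm{b(y,u(s,y))}_2\le(L_0+L_bC_*)P_s\mu^*(y)$, Lemma~\ref{L:Key} gives~\eqref{E:Rem}.
\end{proof}

\section{Tightness and construction -- Proof of Theorem~\ref{T:Main}}\label{S:Main}

\subsection{Proof of part (a)}

For every $\eps>0$, the operator $P_\eps:L^2_\trho\to L^2_\rho$ is compact. Indeed,
by~\eqref{E:Adm} and (i), the square of its Hilbert--Schmidt norm is
\[
  \iint G(\eps,x-y)^2\,\frac{\rho(x)}{\trho(y)}\,\ud x\,\ud y
  \le G(\eps,0)\int\frac{P_\eps\rho(y)}{\trho(y)}\,\ud y
  \le G(\eps,0)\,C_\rho(\eps)\int\frac{\rho(y)}{\trho(y)}\,\ud y<\infty .
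\]

Fix $\tau>0$. By (ii) and the integrability of $\trho$, the norm $\Norm{P_t\mu^*}_\trho$ is bounded
on some interval $[T,\infty)$. Since $G(t,\cdot)\le(T/t)^{d/2}G(T,\cdot)$ for $t\le T$, it is bounded
on $[\tau/2,\infty)$. Writing $P_t\mu^*=P_{\tau/2}P_{t-\tau/2}\mu^*$, we get
\begin{equation}\label{E:Data}
  \sup_{t\ge\tau/2}\Norm{P_t\mu^*}_\trho<\infty\qquad\text{and}\qquad
  \sup_{t\ge\tau}\Norm{P_t\mu^*}_\rho<\infty .
\end{equation}
Hence~\eqref{E:Mom} and~\eqref{E:Rem} give a constant $C$ such that, for all $t\ge\tau$ and
$0<\eps\le\tau/2$,
\[
  \E\Norm{u(t-\eps)}_\trho^2\le C\qquad\text{and}\qquad\E\Norm{R_\eps(t)}_\rho^2\le C\,\theta(\eps)^2 .
\]

Let $\delta>0$. By Chebyshev's inequality and~\eqref{E:Theta}, for each $n\ge1$ we can choose
$\Lambda_n<\infty$ and $\eps_n\in(0,\tau/2]$ such that
\[
  \PP\big(\Norm{u(t-\eps_n)}_\trho>\Lambda_n\big)+\PP\big(\Norm{R_{\eps_n}(t)}_\rho>1/n\big)
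  \le2^{-n}\delta\qquad\text{for all $t\ge\tau$}.
\]
The set $K_n\coloneqq\{P_{\eps_n}\varphi:\Norm{\varphi}_\trho\le\Lambda_n\}$ is totally bounded in
$L^2_\rho$. Therefore
\[
  \mathscr K\coloneqq\bigcap_{n\ge1}\big\{\psi\in L^2_\rho:\operatorname{dist}(\psi,K_n)\le1/n\big\}
\]
is closed and totally bounded, hence compact. By~\eqref{E:Idea},
$\PP(u(t)\notin\mathscr K)\le\sum_{n\ge1}2^{-n}\delta=\delta$ for all $t\ge\tau$.\qed

\subsection{Proof of part (b)}

It remains to run the Krylov--Bogoliubov argument. The Markov and Feller properties that it needs
are quoted from the literature in~\cite{CE}. We derive them from Proposition~\ref{P:Fix}.

For $\varphi\in L^2_\rho$, Jensen's inequality and~\eqref{E:Adm} give
\begin{equation}\label{E:Semi}
  \Norm{P_s|\varphi|}_\rho^2\le\int\varphi^2\,P_s\rho\,\ud x\le C_\rho(s)\Norm{\varphi}_\rho^2 .
\end{equation}
Thus, for every $s>0$, the function $P_s|\varphi|$ is finite at some point, which implies that
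$\varphi$ satisfies~\eqref{E:Rough}. By~\eqref{E:Mom} and~\eqref{E:Semi},
$u(s,\cdot\,;\varphi)\in L^2_\rho$ almost surely, so $Q_s$ is well defined.

\begin{lemma}\label{L:Markov}
  Assume~\eqref{E:Weak}. Let $s,t>0$, and let $F$ be bounded and Lipschitz on $L^2_\rho$. Then $Q_sF$
  is bounded and Lipschitz. If $\mu$ satisfies~\eqref{E:Rough} and $P_t\mu^*\in L^2_\rho$, then
  \begin{equation}\label{E:Markov}
    \E F\big(u(t+s,\cdot\,;\mu)\big)=\E\,Q_sF\big(u(t,\cdot\,;\mu)\big).
  \end{equation}
  In particular, $Q_{t+s}=Q_tQ_s$.
\end{lemma}

\begin{proof}
  We use the shifted noise $\dot W(t+\cdot,\cdot)$ and the filtration $\{\mathcal F_{t+s}\}_{s\ge0}$.
  For an $\mathcal F_t$-measurable $\zeta\in L^2(\Omega;L^2_\rho)$, put
  $g_\zeta(y)\coloneqq\Norm{\zeta(y)}_2$. Then $\Norm{g_\zeta}_\rho^2=\E\Norm{\zeta}_\rho^2$, and
  $\Norm{P_s\zeta(x)}_2\le P_sg_\zeta(x)$ by Minkowski's inequality. So Proposition~\ref{P:Fix}
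  applies with $J(s,x)=P_s\zeta(x)$ and $\nu=1+g_\zeta$. Call the solution $v(\cdot\,;\zeta)$.
  Taking $\lambda=g_{\zeta-\zeta'}$ in~\eqref{E:Stab} and using~\eqref{E:Semi}, we obtain
  \begin{equation}\label{E:Feller}
    \E\Norm{v(s;\zeta)-v(s;\zeta')}_\rho^2\le\frac{C_\rho(s)}{(1-\kappa)^2}\,\E\Norm{\zeta-\zeta'}_\rho^2 .
  \end{equation}

  For deterministic $\varphi$, the Picard iterates are built from the shifted noise alone. Hence
  $v(s;\varphi)$ is independent of $\mathcal F_t$ and has the law of $u(s,\cdot\,;\varphi)$.
  By~\eqref{E:Feller}, $Q_sF$ is Lipschitz. If $\zeta=\sum_i1_{A_i}\varphi_i$ for a finite partition
  $\{A_i\}\subset\mathcal F_t$, then $v(s;\zeta)=\sum_i1_{A_i}v(s;\varphi_i)$ by uniqueness, and so
  \[
    \E F(v(s;\zeta))=\E\,Q_sF(\zeta).
  \]
  Both sides are continuous in $\zeta\in L^2(\Omega;L^2_\rho)$, so this identity holds for every
  $\zeta$ as above.

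  Finally, take $\zeta=u(t,\cdot\,;\mu)$. By~\eqref{E:Split}, the field $(s,x)\mapsto u(t+s,x)$ solves
  the equation that defines $v(\cdot\,;\zeta)$. By~\eqref{E:Mom}, both this field and $J$ have finite
  norm $N_\nu$ for $\nu=P_t\mu^*\ge1$. Uniqueness gives $u(t+s)=v(s;\zeta)$, which
  proves~\eqref{E:Markov}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}(b)]
  By part (a), the family $\{\eta_T\}_{T>0}$ is tight, so it has weak limit points as $T\to\infty$ by
  Prokhorov's theorem. Let $\eta$ be one of them, and let $F$ be bounded and Lipschitz.
  By~\eqref{E:Data}, identity~\eqref{E:Markov} holds for all $t\ge\tau$. Therefore
  \[
    \Big|\int(Q_sF-F)\,\ud\eta_T\Big|
    =\frac1T\Big|\int_\tau^{\tau+T}\big[\E F(u(t+s))-\E F(u(t))\big]\ud t\Big|
    \le\frac{2s\sup|F|}{T}.
  \]
  Since $Q_sF-F$ is bounded and continuous, $\int Q_sF\,\ud\eta=\int F\,\ud\eta$. Bounded Lipschitz
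  functions determine probability measures on $L^2_\rho$, so $\eta$ is invariant.
\end{proof}

\section{Discussion and examples}\label{S:Disc}

\subsection{Comparison with earlier proofs}

The proof in~\cite{CE} starts from the $L^q$ bounds of~\cite{CH} and the boundedness criterion
of~\cite{CK}. It then establishes a factorization formula, estimates a stochastic convolution with a
singular kernel in $L^q$, and invokes the compactness of a fractional integral operator
from~\cite{TZ}. The exponents must satisfy $64L_b^2\Upsilon(0)<1/q<\alpha/2$, which is the source of
condition~\eqref{E:Extra}. None of these steps appears above. The moment bounds are replaced by the
contraction~\eqref{E:Contr}, and the factorization by the fact that $\theta(\eps)\to0$. No rate of
decay of $\theta$ is needed.

The individual tools are known.
\begin{itemize}
  \item The bridge computation in Lemma~\ref{L:Key} is the standard way to handle initial
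    measures~\cite{CD,CH,CK}, and a version of it appears in the proof of~\cite[Lemma~3.2]{CE}.
  \item Normalizing moments by the solution of the homogeneous equation follows Huang~\cite{Hu} and
    Huang and L\^e~\cite{HL}.
  \item The compactness of $P_\eps$ is part of~\cite[Proposition~2.1]{TZ}.
  \item Cutting off the last $\eps$ units of time is a classical device for deterministic equations
    with a compact semigroup~\cite[Section~6.2]{Paz}.
  \item The construction of $\mathscr K$ is the usual proof that uniform approximability implies
    tightness; see~\cite[Section~2.1]{LT}.
\end{itemize}
Our contribution is to combine them so that Lemma~\ref{L:Key} is the only stochastic estimate in the
proof.

We do not claim that the factor $4$ in~\eqref{E:Weak} is optimal, or that second-moment bounds under
such a condition are new; compare~\cite{CK,COTX}. For bounded data and $b$ independent of $x$,
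invariant measures are constructed in~\cite{JKKM}, on a different state space and
without~\eqref{E:Extra}, under a condition that reads $L_b^2\Upsilon(0)<1$ in our normalization.

\subsection{Two examples}

The first example shows that dropping~\eqref{E:Extra} admits new noises.

\begin{example}
  Let $d\ge3$, $r_n=e^{-n}$ and $a_n=n^{-2}r_n^{d/2-1}$. The function $f=\sum_{n\ge1}a_nG(2r_n,\cdot)$
  is nonnegative and integrable, and $\widehat f(\xi)=\sum_na_ne^{-r_n|\xi|^2}\ge0$. So
  $\Gamma(\ud x)=f(x)\ud x$ is a correlation measure. By scaling,
  \[
    \Upsilon_\alpha(0)=c_{d,\alpha}\sum_{n\ge1}n^{-2}e^{\alpha n},\qquad 0\le\alpha<1,
  \]
  with $0<c_{d,\alpha}<\infty$. The sum is finite only for $\alpha=0$. Thus~\eqref{E:Weak} holds for
  small $L_b$, while~\eqref{E:Extra} fails for every $L_b$.
\end{example}

The second example shows why we use the norm $N_\nu$ and not a uniform bound on second moments.

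\begin{example}\label{Ex:Data}
  Take the admissible weights $\trho(x)=e^{-|x|}$ and $\rho(x)=e^{-2|x|}$, a unit vector $e_1$, and
  $\mu=\sum_{n\ge1}2^{nd}\delta_{2^ne_1}$. A ball with center $x$ and radius $r$ has mass at most
  $C(|x|+r)^d$. Integrating over the level sets of $G(t,\cdot)$ gives
  $P_t\mu(x)\le C'(1+|x|^dt^{-d/2})$, so (i) and (ii) hold. However,
  $\E u(t,2^ne_1)\ge2^{nd}G(t,0)$. The moments of $u(t,\cdot)$ are therefore unbounded in space at
  every time, and restarting the equation does not reduce this case to bounded data.

  Condition (ii) also allows bounded data for which the mean $P_t\mu$ oscillates as $t\to\infty$.
  Since the second moments stay bounded, the laws do not converge in that case.
\end{example}

\end{document}
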